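\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{slashed}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{stmt}[thm]{Statement}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\slashed D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Existence of Dirac-harmonic maps]{A short existence proof for Dirac-harmonic maps and a counterexample to an energy bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

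\begin{abstract}
A theorem of Jost and Zhu asserts that a map $u_0$ from a closed spin surface, along which the Dirac operator has a kernel of quaternionic dimension one, gives rise to a nontrivial Dirac-harmonic map $(\Phi,\Psi)$ with $E(\Phi)\le E(u_0)$. We show that this energy bound is false in general, so the theorem cannot be proved as stated. The counterexample has a flat torus as domain and $SU(3)/SO(3)$ as target. For all the other assertions we give a proof of about one page, which uses no heat flow, no estimate for spinors and no analyticity of the target. It gives $E(\Phi)\le(\gamma+1)E(u_0)$ in genus $\gamma$. It gives the original bound if the target has no harmonic sphere, or if $E(u_0)$ does not exceed a threshold that the counterexample shows to be sharp.
\end{abstract}
\maketitle

\section{Introduction}

Dirac-harmonic maps were defined by Chen, Jost, Li and Wang \cite{CJLW} as a geometric version of the supersymmetric sigma model. Such an object is a pair $(u,\psi)$, where $u$ maps a spin surface $M$ to a Riemannian manifold $N$ and $\psi$ is a spinor along $u$ in the kernel of the Dirac operator $\D^u$. The tension field of $u$ has to equal a curvature term that is quadratic in $\psi$. The pair is called \emph{nontrivial} if $\psi\not\equiv0$, and \emph{uncoupled} if $u$ is harmonic.

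On a closed surface the difficulty is to obtain a nonzero spinor. Ammann and Ginoux \cite{AG} found one along every harmonic map with nonzero index. For surface targets, solutions were obtained from holomorphic data and the Riemann--Roch theorem in \cite{Yang,CJSZ}. Coupled solutions on closed domains were constructed only recently \cite{Bekesi,JZtori}. Jost and Zhu \cite{JZ} approached general targets through a heat flow, building on work of Wittmann \cite{Wittmann}; see also \cite{JSZ}. Write
\[
E(u)=\frac12\int_M|du|^2,\qquad k(u)=\dim_{\mathbb H}\ker\D^u,
\]
and let $[u]$ be the homotopy class of $u$. A \emph{harmonic sphere} is a nonconstant harmonic map from $S^2$. The main result of \cite{JZ}, which we cite in its version of December 2019, amounts to the following.

\begin{stmt}[{\cite[Theorem 1.2]{JZ}}]\label{JZ}
Assume that $M$ is a closed spin surface, that $N$ is closed and real analytic, and that $k(u_0)=1$ for some $u_0\in C^{2+\mu}(M,N)$. Then some smooth Dirac-harmonic map $(\Phi,\Psi)$ from $M$ to $N$ has these properties:
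\begin{enumerate}
\item[(a)] $\|\Psi\|_{L^2}=1$;
\item[(b)] $E(\Phi)\le E(u_0)$;
\item[(c)] if $N$ has no harmonic sphere, then $\Phi\in[u_0]$, and the pair is coupled in case $E(\Phi)>\inf_{[u_0]}E$.
\end{enumerate}
\end{stmt}

We give a short proof of (a) and (c) under weaker hypotheses. We do not prove (b) in this generality, because it is false. To state what is true, put
\[
e_*(N)=\inf\{E(s)\mid s:S^2\to N\text{ Lipschitz},\ w_2(s^*TN)\ne0\},
\]
with $\inf\emptyset=\infty$.

\begin{thm}\label{main}
Let $M$ be a closed connected spin surface of genus $\gamma$, let $N$ be a closed Riemannian manifold, and let $u_0\in C^1(M,N)$ with $k(u_0)$ odd. Then there is a smooth uncoupled Dirac-harmonic map $(\Phi,\Psi)$ from $M$ to $N$ with
\[
\|\Psi\|_{L^2}=1,\qquad E(\Phi)\le(\gamma+1)E(u_0).
\]
Moreover:
\begin{enumerate}
\item If $N$ has no harmonic sphere of energy at most $E(u_0)$, then $\Phi$ can be chosen to be a minimizer of $E$ in $[u_0]$.
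\item If $E(u_0)\le e_*(N)$, then $\Phi$ can be chosen with $E(\Phi)\le E(u_0)$.
\end{enumerate}
\end{thm}

Part (1) implies (c). The clause about coupling holds because its premise does not occur for a minimizer. Connectedness is no restriction: one works on a component where $k$ is odd, and on the others takes the zero spinor and a constant map, or a minimizer in case (1). Since $e_*(N)=\infty$ when the universal cover of $N$ is spin, we obtain:

\begin{cor}
Statement \ref{JZ} holds in full, without analyticity, if $N$ has no harmonic sphere, or if the universal cover of $N$ is spin, or if $M$ is a sphere.
\end{cor}

The next theorem disproves Statement \ref{JZ} and shows that the threshold in (2) cannot be raised.

\begin{thm}\label{counter}
Let $W=SU(3)/SO(3)$ carry the symmetric metric of maximal sectional curvature $1$. Let $M=\C/(l\Z+i\Z)$ carry a spin structure that is antiperiodic under $z\mapsto z+i$. If $l$ is large, there is $\epsilon>0$ such that:
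\begin{enumerate}
\item every smooth Dirac-harmonic map $(\Phi,\Psi)$ from $M$ to $W$ with $E(\Phi)\le4\pi+\epsilon$, coupled or not, has $\Psi\equiv0$;
\item there are smooth maps $u_0:M\to W$ with $k(u_0)=1$ and with energy arbitrarily close to $4\pi=e_*(W)$.
\end{enumerate}
\end{thm}

The argument of \cite{JZ} constructs a constrained flow for $\alpha>1$ and restarts it, using analyticity, whenever the kernel jumps. It then lets $\alpha\to1$ in the coupled system. We pass to the limit in the maps alone and choose the spinor afterwards. Without a bubble, the spinor comes from the parity of $k$. With a bubble, we compose the bubble with a branched covering $M\to S^2$, and the spinor comes from the Riemann--Roch theorem. The only nonlinear analysis needed is the theorem of Sacks and Uhlenbeck \cite{SU} on ordinary harmonic maps.

The closest earlier work is \cite{AG}. Lemmas \ref{chiral} and \ref{parity} can be found there, and the case without bubbles is a direct combination of \cite{AG} and \cite{SU}. That paper also discusses bubbling and the bordism invariance of the index, which is the principle behind part (2) of Theorem \ref{main}. Ammann \cite{Ammann} showed that solutions with minimal kernel are uncoupled, and pointed out that results obtained from minimal kernels can therefore reduce to results on $\alpha$-harmonic maps. Our use of Riemann--Roch follows \cite{Yang,CJSZ}. What we add is the combination of these tools that covers all targets, and the counterexample.

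Section 2 collects two linear lemmas and the theorem of Sacks and Uhlenbeck. Section 3 proves Theorem \ref{main}. The remainder concerns only the counterexample: Section 4 proves Theorem \ref{counter}, using two lemmas whose proofs are in the Appendix.

\section{Preliminaries}

We use standard facts about spinors on a surface \cite{LM,AtiyahSpin}. The spinor bundle has a parallel orthogonal splitting $\Sigma M=\Sigma^+M\oplus\Sigma^-M$ into line bundles, which Clifford multiplication by a vector interchanges. There is a parallel antilinear map $J$ with $J^2=-1$ that commutes with Clifford multiplication and also interchanges $\Sigma^\pm M$. These structures extend to $\Sigma M\otimes_\R\mathcal E$ for every real bundle $\mathcal E$ with a metric connection. The twisted Dirac operator commutes with $J$ and anticommutes with the grading.

For $u:M\to N$, write a section of $\Sigma M\otimes u^*TN$ locally as $\psi=\psi^i\otimes\partial_i$. The pair $(u,\psi)$ is Dirac-harmonic if
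\begin{equation}\label{DH}
\D^u\psi=0,\qquad
\tau(u)=\mathcal R(u,\psi):=\tfrac12\langle\psi^i,e_\beta\cdot\psi^j\rangle\,R^N(\partial_i,\partial_j)\,du(e_\beta),
\end{equation}
where $\tau$ is the tension field and $e_1,e_2$ is an orthonormal frame.

A connection on a complex bundle over $M$ defines a holomorphic structure. In particular $\cT_u=u^*TN\otimes\C$ is a holomorphic bundle for smooth $u$. The bundle $\kappa=\Sigma^+M$ is a square root of the canonical bundle, of degree $\gamma-1$. On positive spinors $\D^u$ is a multiple of $\bar\partial$. Hence
\begin{equation}\label{hol}
\ker\D^u=\{a+Jb\mid a,b\in H^0(\kappa\otimes\cT_u)\},\qquad k(u)=\dim_\C H^0(\kappa\otimes\cT_u).
\end{equation}

\begin{lem}\label{chiral}
If $\Phi$ is a smooth harmonic map with $k(\Phi)>0$, then $(\Phi,\Psi)$ is Dirac-harmonic for some smooth $\Psi$ with $\|\Psi\|_{L^2}=1$.
\end{lem}

\begin{proof}
Take a positive spinor $\Psi\in\ker\D^\Phi$ of norm one. Each $e_\beta\cdot\Psi^j$ is negative, hence orthogonal to each $\Psi^i$. So $\mathcal R(\Phi,\Psi)=0=\tau(\Phi)$.
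\end{proof}

\begin{lem}\label{parity}
Let $u,v\in C^1(M,N)$. If $u^*TN\oplus\R\cong v^*TN\oplus\R$, in particular if $u$ and $v$ are homotopic, then $k(u)\equiv k(v)\pmod2$.
\end{lem}

\begin{proof}
Let $\D$ be the Dirac operator twisted by a real bundle with a continuous metric connection. Its eigenspaces have even complex dimension because of $J$, and the grading exchanges those for $\lambda$ and $-\lambda$. So the number of eigenvalues in $(-r,r)$, with complex multiplicity, is congruent to $2\dim_{\mathbb H}\ker\D$ modulo $4$. If $r$ is not an eigenvalue, this number is unchanged by a small change of the connection. Metric connections form an affine space, so the parity of $\dim_{\mathbb H}\ker\D$ depends only on the bundle. Finally, adding a trivial line bundle increases $k(u)$ and $k(v)$ by the same amount.
\end{proof}

Put $E^\alpha(u)=\frac12\int_M(1+|du|^2)^\alpha$.

\begin{thm}[{\cite[Sections 2--4]{SU}}]\label{SU}
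Let $M$ be a closed surface and $N$ a closed Riemannian manifold.
\begin{enumerate}
\item For $\alpha>1$ close to $1$, every homotopy class contains a smooth minimizer of $E^\alpha$.
\item Let $u_j$ be smooth critical points of $E^{\alpha_j}$, where $1\le\alpha_j\to1$ and $E^{\alpha_j}(u_j)$ is bounded. After passing to a subsequence, there are a finite set $S$ and a smooth harmonic map $u_\infty:M\to N$ with $u_j\to u_\infty$ in $C^1_{\rm loc}(M\setminus S)$. For each $p\in S$ there is a harmonic sphere $\omega$ with $E(\omega)\le\liminf E(u_j|_U)$ for every neighbourhood $U$ of $p$.
\end{enumerate}
\end{thm}

\section{Existence of Dirac-harmonic maps}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{chiral}, it suffices to find a harmonic map $\Phi$ with $k(\Phi)>0$ and the stated properties. Let $m=\inf_{[u_0]}E$, and let $u_j$ minimize $E^{\alpha_j}$ in $[u_0]$, where $\alpha_j\searrow1$. For every smooth $v\in[u_0]$,
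\[
\tfrac12\Area(M)+E(u_j)\le E^{\alpha_j}(u_j)\le E^{\alpha_j}(v)\longrightarrow\tfrac12\Area(M)+E(v).
\]
Thus $E(u_j)\to m$. Let $S$ and $u_\infty$ be given by Theorem \ref{SU}.

\medskip
\noindent{\bf Step 1:} The case $S=\emptyset$.

The convergence is in $C^1(M)$, so $\Phi=u_\infty$ lies in $[u_0]$ and has energy $m$. By Lemma \ref{parity}, $k(\Phi)$ is odd. Under the hypothesis of (1) this is the only case, so (1) is proved.

\medskip
\noindent{\bf Step 2:} The case $S\ne\emptyset$.

There is a harmonic sphere $\omega$ with $E(\omega)\le m$. By Riemann--Roch there is a holomorphic map $f:M\to S^2$ of degree $d$ with $1\le d\le\gamma+1$. The map $\Phi=\omega\circ f$ is harmonic, and
\[
E(\Phi)=d\,E(\omega)\le(\gamma+1)E(u_0).
\]
The line bundle $\kappa\otimes f^*T^{1,0}S^2$ has degree $\gamma-1+2d$. By Riemann--Roch again, it has a nonzero holomorphic section. Since $\omega$ is harmonic and nonconstant, $\partial\omega:T^{1,0}S^2\to\cT_\omega$ is holomorphic with finitely many zeros. Its pullback by $f$ sends our section to a nonzero holomorphic section of $\kappa\otimes\cT_\Phi$. So $k(\Phi)>0$ by \eqref{hol}. This proves everything except (2).

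\medskip
\noindent{\bf Step 3:} Proof of (2).

If $E(u_0)=m$, then $u_0$ is harmonic, hence smooth, and we take $\Phi=u_0$. Otherwise $m<e_*(N)$, and we take $\Phi=u_\infty$, so that $E(\Phi)\le m$. Choose disjoint closed coordinate discs $B_p$ around the points $p\in S$ with $m+E(\Phi|_{B_p})<e_*(N)$. Let $\chi$ be a cut-off function supported in their interiors and equal to $1$ near $S$. For large $j$, put $v_j=u_j$ near $S$ and $v_j=\exp_\Phi(\chi\exp_\Phi^{-1}u_j)$ elsewhere. Then $v_j\in[u_0]$, $E(v_j)\to m$, and $v_j=\Phi$ outside the discs.

The maps $v_j|_{B_p}$ and $\Phi|_{B_p}$ form a map on the double of $B_p$, which is conformally $S^2$. For large $j$ its energy is less than $e_*(N)$, so it pulls $TN\oplus\R$ back to a trivial bundle. The clutching function is therefore null-homotopic. In other words, the identity between $v_j^*TN\oplus\R$ and $\Phi^*TN\oplus\R$ over $\partial B_p$ extends to an isomorphism over $B_p$. So these bundles are isomorphic over $M$, and $k(\Phi)$ is odd by Lemma \ref{parity}.
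\end{proof}

\begin{rmk}
Each $k(u_j)$ is odd, and $\mathcal R$ vanishes on positive spinors. So $u_j$, with a positive harmonic spinor of norm one, is a nontrivial $\alpha_j$-Dirac-harmonic map in $[u_0]$. This recovers \cite[Theorem 4.1]{JZ}.
\end{rmk}

\section{The counterexample}

From now on $M$ is the torus of Theorem \ref{counter}, with coordinate $z=x+iy$. Let $C_x$ be the circle of length one on which $x$ is constant. The flat bundle $\kappa$ has holonomy $-1$ along $C_x$. It is one of the three holomorphic line bundles $\kappa_1,\kappa_2,\kappa_3$ of order two, and $H^0(\kappa)=0$.

\subsection{The target}

We realize the Wu manifold as
\[
W=\{A\in SU(3)\mid A^T=A\}\subset\C^{3\times3}=\R^{18},\qquad |X|^2=\tfrac12\tr XX^*,
\]
with the induced, real analytic metric. The group $SU(3)$ acts transitively by $A\mapsto gAg^T$, and the stabilizer of $I$ is $SO(3)$. The geodesics through $I$ are $e^{itX}$ with $X$ real, symmetric and trace-free, and we identify $X$ with the tangent vector $iX$. Such $3\times3$ matrices satisfy $\tr X^4=\frac12(\tr X^2)^2$. So the second fundamental form of $W$ satisfies
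\begin{equation}\label{II}
|II(X,X)|=|X^2|=|X|^2.
\end{equation}

Let $V=SU(3)\times_{SO(3)}\R^3$, with its canonical connection. As a bundle with connection, $TW$ is the bundle $\Sym^2_0V$ of trace-free symmetric endomorphisms of $V$. The curvature formula for symmetric spaces gives
\begin{equation}\label{curv}
R^V(X,Y)=\tfrac14[X,Y],\qquad R^W(X,Y)Z=[R^V(X,Y),Z].
\end{equation}
Diagonalizing $X$ shows that $|[X,Y]|\le2|X||Y|$. On real skew $3\times3$ matrices, $|\cdot|$ is the operator norm $\|\cdot\|$. Hence
\begin{equation}\label{norm}
\|R^V(X,Y)\|\le\tfrac12|X||Y|,\qquad\|R^W(X,Y)\|\le|X||Y|.
\end{equation}
The $SU(2)$-orbit $S_0=SU(2)/SO(2)$ of $I$ is a totally geodesic unit sphere. There is a parallel splitting $V|_{S_0}=P\oplus\R n$. Here $n$ is a unit section, $P$ is the Hopf plane bundle, of Euler number $\pm1$, and $TS_0=\Sym^2_0P$.

Call a smooth map $u:M\to W$ \emph{even} if $w_2(u^*V)=0$, and \emph{odd} otherwise. We can write $u^*V=\mathfrak{su}(F)$, where $F$ is a Hermitian bundle of rank two with a unitary connection inducing that of $u^*V$. For odd $u$ we take $\deg F=1$, and for even $u$ we take an $SU(2)$-bundle with an $SU(2)$-connection. As holomorphic bundles,
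\[
\cV_u:=u^*V\otimes\C=\End_0F,\qquad\cT_u=\Sym^2_0\cV_u.
\]
We write $(\cdot,\cdot)$ for the complex bilinear extension of a real inner product, and call $s$ \emph{isotropic} if $(s,s)=0$. We need two facts from Atiyah's classification of bundles on an elliptic curve \cite[Theorem 5 and Lemma 22]{Atiyah}.
\begin{enumerate}
\item[(A1)] A bundle of rank two and degree $0$ has a line subbundle of degree $\ge0$.
\item[(A2)] An indecomposable bundle $F$ of rank two and degree $1$ has $\End_0F\cong\kappa_1\oplus\kappa_2\oplus\kappa_3$.
\end{enumerate}

\subsection{Odd maps}

\begin{lem}\label{odd}
Let $u$ be odd.
\begin{enumerate}
\item If $\cV_u$ has no nonzero isotropic holomorphic section, then $k(u)=1$.
\item If $(u,\psi)$ is Dirac-harmonic, then $u$ is harmonic.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\psi\in\ker\D^u$ as $a+Jb$, as in \eqref{hol}. Only pairings between opposite chiralities contribute to $\mathcal R$. In a local frame of $\kappa$ they are multiples of $a^ib^j$ and of the conjugates of these products. So $\mathcal R(u,\psi)=0$ if the complex bilinear expression $R^W(a,b)$ vanishes. By \eqref{curv}, part (2) follows once we know that $[a,b]=0$.

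Suppose that $F$ is indecomposable. By (A2),
\[
\cT_u\oplus\cO=\Sym^2\cV_u\cong\cO^{\oplus3}\oplus\kappa_1\oplus\kappa_2\oplus\kappa_3.
\]
Thus $k(u)=1$. In particular $a$ and $b$ are linearly dependent, and $[a,b]=0$.

Suppose that $F$ is a sum of two line bundles. Their degrees differ, so $\cV_u=L\oplus\cO\oplus L^{-1}$ with $\deg L>0$, where $L$ is isotropic and orthogonal to $\cO$. Since $H^0(L)\ne0$, this case does not occur under the hypothesis of (1). The bundles $\kappa\otimes L^j$ with $j\le0$ have no nonzero holomorphic sections. So $a$ and $b$ take values in the summands $L^2\oplus L$ of $\Sym^2\cV_u$. At each point they are therefore combinations of $vv^T$ and $vw^T+wv^T$, where $v$ spans $L$ and $w$ spans $\cO$. Both products of these two matrices vanish, since $(v,v)=(v,w)=0$. Again $[a,b]=0$.
\end{proof}

\begin{lem}\label{initial}
For every $\delta>0$ there is a smooth odd map $u_0$ with $k(u_0)=1$ and $E(u_0)<4\pi+\delta$.
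\end{lem}

\begin{proof}
Cutting off a concentrated inverse stereographic projection gives a smooth map $v:M\to S_0$ of degree one with $E(v)<4\pi+\delta$. It is odd, and $\cV_v=L\oplus\C n\oplus L^{-1}$ with $L\oplus L^{-1}=v^*P\otimes\C$ and $\deg L=1$. So $H^0(\cV_v)$ is spanned by $n$ and a section $s$ of $L$. Its isotropic elements are the multiples of $s$.

The derivative $v_{\bar z}$ is a section of $v^*TS_0\otimes\C=L^2\oplus L^{-2}$. It acts on $\cV_v$ as a symmetric endomorphism that kills $n$. If $v_{\bar z}s\equiv0$, then its $L^{-2}$-component vanishes, so $v$ is holomorphic or antiholomorphic. This is impossible for a map of degree one from a torus to a sphere. Hence there is a smooth section $\eta$ of $v^*P$ with $\int_M(v_{\bar z}s,\eta)\ne0$. The section $\xi=\eta n^T+n\eta^T$ of $v^*TW$ then satisfies
\begin{equation}\label{KS}
\int_M([\xi,v_{\bar z}]s,n)=\int_M(v_{\bar z}s,\eta)\ne0.
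\end{equation}

Put $v_t=\exp_v(t\xi)$, and identify $v_t^*V$ with $v^*V$ by parallel transport. The connections become $\nabla^t=\nabla+\frac t4[\xi,dv]+O(t^2)$. Suppose that for a sequence $0\ne t_j\to0$ there are isotropic sections $s_j$ with $\nabla^{t_j}_{\bar z}s_j=0$ and $\|s_j\|_{L^2}=1$. By the elliptic estimate, a subsequence converges in $L^2$ to a nonzero isotropic holomorphic section of $\cV_v$, that is, to a nonzero multiple of $s$. Since $\nabla n=0$,
\[
0=\frac4{t_j}\int_M(\nabla^{t_j}_{\bar z}s_j,n)=\int_M([\xi,v_{\bar z}]s_j,n)+O(t_j).
\]
In the limit this contradicts \eqref{KS}. By Lemma \ref{odd}(1), we may take $u_0=v_t$ for small $t\ne0$.
\end{proof}

\subsection{Nonexistence}

The following two lemmas are proved in the Appendix.

\begin{lem}\label{even}
If $l$ is large, every even map $u$ with $E(u)\le5\pi$ has $k(u)=0$.
\end{lem}

\begin{lem}\label{gap}
A Lipschitz map from a closed surface to $W$ that is nonzero in $H_2(W;\Z_2)$ has area, and hence energy, at least $4\pi$. For each $l$ there is $\epsilon\in(0,\pi)$ such that every odd harmonic map $M\to W$ has energy greater than $4\pi+\epsilon$.
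\end{lem}

\begin{proof}[Proof of Theorem \ref{counter}]
Choose $l$ by Lemma \ref{even} and then $\epsilon$ by Lemma \ref{gap}. Let $(\Phi,\Psi)$ be Dirac-harmonic with $E(\Phi)\le4\pi+\epsilon$. If $\Phi$ were odd, it would be harmonic by Lemma \ref{odd}, contrary to Lemma \ref{gap}. So $\Phi$ is even, and $\Psi\equiv0$ by Lemma \ref{even}. This proves (1).

The maps in (2) are those of Lemma \ref{initial}. The first part of Lemma \ref{gap} gives $E(u_0)\ge4\pi$ and $e_*(W)\ge4\pi$. Finally $TW|_{S_0}\cong TS_0\oplus P\oplus\R$ has $w_2\ne0$, so $e_*(W)=4\pi$.
\end{proof}

\begin{rmk}
The limit $\alpha\to1$ in \cite[Section 4]{JZ} uses a $W^{1,p}$ bound, $1<p<2$, for normalized harmonic spinors that is uniform in $\alpha$. The bound is drawn from \cite[Lemma 3.6]{JZ}, which is an estimate for fixed $\alpha>1$. In our example it cannot be uniform. If it were, normalized harmonic spinors along the maps $u_j$ of Section 3 would subconverge in $L^2$ to a nonzero harmonic spinor along $u_\infty$. For $E(u_0)\le4\pi+\epsilon$ this contradicts Lemma \ref{chiral} and Theorem \ref{counter}.
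\end{rmk}

\section{Appendix}

We write $e=\frac12|du|^2$, so that $|u_x||u_y|\le e$.

\begin{proof}[Proof of Lemma \ref{even}]
Lifting from $SO(3)$ to $SU(2)$ halves the operator norm of the curvature. So \eqref{norm} gives $\|R^F(\partial_x,\partial_y)\|\le e/4$. By (A1), choose a holomorphic line subbundle $\Lambda\subset F$ with $\deg\Lambda\ge0$. Let $B$ be its second fundamental form, and write $iR^\Lambda=c\,dx\wedge dy$ for the induced connection. The Gauss equation for holomorphic subbundles gives $c\le e/4-|B|^2$. Since $\int_Mc=2\pi\deg\Lambda$ and $E(u)\le5\pi$, we conclude that
\begin{equation}\label{CW}
\deg\Lambda=0,\qquad\int_M|B|^2\le\frac{5\pi}4,\qquad\int_Mc^+=\int_Mc^-\le\frac{5\pi}4.
\end{equation}

Let $\exp(i\theta(x))$ be the holonomy of $\Lambda$ along $C_x$, with $\theta$ real and continuous. Up to a fixed sign, $\theta'=\int_{C_x}c$. By \eqref{CW}, $\theta$ is $l$-periodic and $\osc\theta\le5\pi/4$.

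Let $\beta(x)\in[0,\pi]$ be the distance in $SU(2)=S^3$ from the identity to the holonomy of $F$ along $C_x$. The covariant derivative of this holonomy in $x$ is an integral over $C_x$ of parallel translates of $R^F(\partial_x,\partial_y)$. Thus $|\beta'|\le\frac14\int_{C_x}e$ almost everywhere. Since $\beta$ is periodic, $\osc\beta\le5\pi/8$.

Call $x$ \emph{good} if $\int_{C_x}(e+|B|^2)\le\delta$, where $\delta$ is a small constant independent of $u$ and $l$. The other $x\in[0,l]$ form a set of measure at most $7\pi/\delta$. For good $x$ the loop $u|_{C_x}$ has length at most $\sqrt{2\delta}$, so the holonomy of $V$ along it is close to the identity. The holonomy of $F$ is then close to $\sigma\,\mathrm{id}$ with $\sigma=\pm1$. By the bound on $\osc\beta$, the sign $\sigma$ is the same for all good $x$.

A unit section that is parallel in $\Lambda$ along $C_x$ has derivative of norm at most $|B|$ in $F$. So $\exp(i\theta(x))$ is also close to $\sigma$ for good $x$. By the bound on $\osc\theta$, if $\delta$ is small there is a single $\theta_0\in\pi\Z$ with $|\theta(x)-\theta_0|\le\pi/8$ for all good $x$. For large $l$ good points exist, so $|\theta-\theta_0|\le2\pi$ everywhere, and the mean value $\bar\theta$ satisfies
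\begin{equation}\label{mean}
|\bar\theta-\theta_0|\le\frac\pi8+\frac{14\pi^2}{\delta l}<\frac\pi4.
\end{equation}

Now suppose that $k(u)>0$. The bundle $\cT_u=\Sym^4F$ has a holomorphic filtration with quotients $\Lambda^j$, $j\in\{0,\pm2,\pm4\}$. So one of the bundles $\kappa\otimes\Lambda^j$ has a nonzero holomorphic section $s$. The degree is zero, so $s$ has no zeros, and $\nabla s=\partial\log|s|^2\otimes s$. Put $\rho(x)=\int_{C_x}\log|s|$. Computing the holonomy along $C_x$ in two ways gives
\[
-\exp(ij\theta(x))=\exp(-i\rho'(x)).
\]
So $j\theta+\rho'$ is a constant in $\pi+2\pi\Z$, and averaging gives $j\bar\theta\in\pi+2\pi\Z$. But $j\theta_0\in2\pi\Z$, and $|j\bar\theta-j\theta_0|<\pi$ by \eqref{mean}. This is a contradiction.
\end{proof}

For Lemma \ref{gap} we use three classical results. Here $H$ is the trace of the second fundamental form in Euclidean space.
\begin{enumerate}
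\item[(B1)] Every class in $H_2(W;\Z_2)$ contains a rectifiable cycle modulo $2$ of least area \cite{Fleming}, \cite[4.2.26, 4.4.6]{Federer}. By minimality, its varifold is stationary in $W$.
\item[(B2)] A compactly supported integral $2$-varifold in $\R^q$ with weak mean curvature $H\in L^2$ has density $\Theta\le\frac1{16\pi}\int|H|^2$ at every point. This is the Li--Yau inequality; see \cite[Appendix A]{KS}.
\item[(B3)] A closed immersed surface in $\R^q$ with $\int|H|^2=16\pi$ is a round sphere \cite{Chen}.
\end{enumerate}
The idea of proving that spheres in symmetric spaces minimize area by a lower bound for all minimizing cycles goes back to L\^e \cite{Le}. The obstruction to a single bubble in Step 2 is due, in much greater generality, to Rupflin \cite{Rupflin}. We give a direct proof of the case needed.

\begin{proof}[Proof of Lemma \ref{gap}]
{\bf Step 1:} The area bound and its equality case.

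By \eqref{II}, a $2$-varifold that is stationary in $W$ has $|H|\le2$. If it is integral, (B2) gives
\begin{equation}\label{LY}
4\pi\Theta\le\frac14\int|H|^2\le\Area.
\end{equation}
With (B1), this proves the first assertion. Harmonic spheres are branched minimal immersions, so they too have energy at least $4\pi$.

An odd map $u$ is nonzero in $H_2(W;\Z_2)$, so $E(u)\ge\Area(u)\ge4\pi$. Suppose that $u$ is harmonic and $E(u)=4\pi$. Then $u$ is weakly conformal, hence a branched minimal immersion. By \eqref{LY} it has no branch points, and $\int|H|^2=16\pi$. This contradicts (B3), since $M$ is a torus. So every odd harmonic map has energy greater than $4\pi$.

\medskip
\noindent{\bf Step 2:} The gap.

Suppose that $u_j$ are odd harmonic maps with $E(u_j)\to4\pi$, and let $e_j$ be their energy densities. Apply Theorem \ref{SU} with $\alpha_j=1$. By Step 1, $S$ is not empty, and each of its points absorbs energy at least $4\pi$. After a translation we therefore have $S=\{0\}$, $e_j\,dx\,dy\rightharpoonup4\pi\delta_0$, and $du_j\to0$ locally uniformly on $M\setminus\{0\}$.

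The derivative $\partial_zu_j$ is a nonzero holomorphic section of $\cT_{u_j}$. Multiply it by a positive constant to obtain $f_j:M\to\R^{18}\otimes\C$ with $\int_M\log|f_j|^2=0$. The Poincar\'e--Lelong formula and \eqref{norm} show that
\[
\nu_j:=\Delta\log|f_j|^2+2e_j
\]
is a nonnegative measure. Its mass is $2E(u_j)$. Let $G\ge0$ be a Green function of $M$, so that $-\Delta G=\delta_0-1/l$ and $G=-\frac1{2\pi}\log|z|+O(1)$ near $0$. Then
\[
\log|f_j|^2=G*(2e_j-\nu_j)\le2G*e_j.
\]
The left side is thus bounded in $L^1(M)$, and the right side tends to $8\pi G$ locally uniformly on $M\setminus\{0\}$. The harmonic map equation gives $|\partial_{\bar z}f_j|\le C|du_j||f_j|$. By interior estimates, a subsequence of $f_j$ converges locally uniformly on $M\setminus\{0\}$ to a holomorphic map $f$. The $L^1$ bound shows that $f\not\equiv0$, and the upper bound shows that $|f|\le C|z|^{-2}$ near $0$.

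The function $\partial_z^2G$ is elliptic, with a double pole at $0$ and no other pole. Hence
\[
f=a\,\partial_z^2G+b,\qquad a,b\in\R^{18}\otimes\C.
\]
Each form $\operatorname{Re}(f_j\,dz)$ is a constant multiple of $du_j$, so $\operatorname{Re}(f\,dz)$ has no periods. Away from $0$ we have $d(\partial_zG)=\partial_z^2G\,dz+\frac1{4l}\,d\bar z$. Therefore $\operatorname{Re}\big((b-\frac1{4l}\bar a)\,dz\big)$ has no periods, which means that $b=\frac1{4l}\bar a$.

The Hopf differentials $(f_j,f_j)$ are holomorphic on $M$, hence constant. So
\[
(f,f)=(a,a)(\partial_z^2G)^2+2(a,b)\,\partial_z^2G+(b,b)
\]
is constant. This forces $0=(a,b)=\frac1{4l}|a|^2$. Then $a=b=0$, contrary to $f\not\equiv0$.
\end{proof}

\end{document}
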